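# Van der Waals Energies from a Range-Ordered Adiabatic Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adiabatic connection formula describes van der Waals forces at all separations. With a local exchange-correlation kernel, however, its large-distance limit disagrees with the Casimir-Polder formula evaluated with the same kernel. We remove this disagreement by switching on the electron-electron interaction in order of increasing range. The resulting functional is exact in principle and makes no reference to fragments. For gapped, non-overlapping systems we prove that any stable, convergent local kernel gives the Casimir-Polder value of $C_6$ and of every leading many-body coefficient. We also identify the paths that have this property, and give a fit-free time-domain evaluation of the response whose worst-case error is the smallest possible.

---

Local and semilocal approximations to density functional theory (DFT) [1] contain no van der Waals (VdW) attraction between systems whose densities do not overlap. Kohn, Meir and Makarov (KMM) [2] proposed a seamless remedy. They split $1/r$ into $e^{-\kappa r}/r$ and a long-range remainder, and multiplied the remainder by a coupling constant $\lambda$. The energy then follows from the adiabatic connection formula [3], with the response found by time propagation in the adiabatic local-density approximation (ALDA). For two helium atoms they obtained $C_6=1.45$, against the accurate value $1.458$, from the Casimir-Polder formula

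$$
C_6=\frac3\pi\int_0^\infty du\,\alpha_A(u)\,\alpha_B(u), \tag{1}
$$

where $\alpha(u)$ is the polarizability at imaginary frequency $iu$. To arrive at Eq. (1), however, they let $\kappa$ depend on the interatomic distance $R$ and vanish as $R\to\infty$.

Many later methods either require a partition into fragments [4] or replace the response by a model [5]. Adiabatic connection methods, including range-separated ones [6], need neither. Agreement with Eq. (1) is known for the random-phase approximation [7], which has no exchange-correlation kernel, and for a variant with nonlocal Hartree-Fock exchange [8]. Gould, Toulouse, Ángyán and Dobson [9] showed that this "Casimir-Polder size consistency" is lost when a local kernel is included. For two calcium atoms in the exchange-only ALDA, the energy gives $C_6=2170$ while Eq. (1) gives $2420$. They set consistency as a goal for new kernels, and a very long-ranged density dependence of the kernel has been examined as a cure [10].

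Here we show that the kernel can remain local. Our procedure has three ingredients: 1. The parameter of the adiabatic connection is the *range* of the interaction. Distant systems are then coupled only after their internal interactions are essentially complete. 2. The response at each range is computed with a local kernel, for which we give an explicit form. 3. The response is extracted from a propagation of finite length by an optimal linear filter.

Nonlinear adiabatic connections are not new [11], and the inclusion of long wavelengths last is familiar from the theory of liquids [12]. What we add is that this ordering restores Eq. (1) and its many-body generalization, with an explicit error bound, and that it is necessary in a precise sense. We use atomic units.

Let $U(r)=1/r$. Choose a smooth weight $\sigma(\xi)\ge0$ of unit integral, supported in $\frac12\le\xi\le1$, and define

$$
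U_a(r)=\int d\xi\,\sigma(\xi)\,\max\Big(\frac1r-\frac1{a\xi},\,0\Big). \tag{2}
$$

This is the potential of a point charge inside a neutralizing shell. It vanishes for $r\ge a$ and differs from $U$ by a constant for $r\le a/2$. The remainder $L_a=U-U_a$ is smooth and tends uniformly to zero as $a\to\infty$. Since $U_a(r)=U_1(r/a)/a$,

$$
|\nabla\nabla U_a|\le c/r^3,\qquad |\nabla\nabla\dot U_a|\le c'/a^4, \tag{3}
$$

with $c,c'$ depending only on $\sigma$. A dot denotes differentiation along the path, and $|\cdot|^2$ is the sum of the squared components.

Let $a$ increase from a fixed $a_0$ to infinity while an external potential holds the ground-state density $n$ fixed. As in any adiabatic connection, such a potential is assumed to exist. By the Hellmann-Feynman theorem, the exchange-correlation energy for the interaction $U_a$ obeys

$$
\dot E_{xc}^{\,a}=\frac12\int dr\,dr'\,\dot U_a(r-r')\big[\langle\delta\hat n(r)\delta\hat n(r')\rangle_a-n(r)\delta(r-r')\big].
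$$

Write $\Pi_a(u)=-\chi_a(iu)\ge0$ for the density response. The fluctuation-dissipation theorem reads $\langle\delta\hat n\,\delta\hat n\rangle_a=\pi^{-1}\int_0^\infty\Pi_a\,du$. Integration over $a$ gives the exact energy of $N$ electrons,

$$
E=T_s+\int V_{\rm ext}\,n+E_H+E_{xc}^{a_0}-\frac N2L_{a_0}(0)+E_{pol}, \tag{4}
$$

$$
E_{pol}=\frac1{2\pi}\int_{a_0}^\infty da\int_0^\infty du\;{\rm Tr}\,[\dot U_a\Pi_a(u)]. \tag{5}
$$

Here $T_s$ is the Kohn-Sham (KS) kinetic energy and $E_H$ the full Hartree energy. As in Ref. [2], the short-range term $E_{xc}^{a_0}$ is to be approximated locally. The response follows from

$$
\Pi_a=\Pi_{KS}-\Pi_{KS}\,(U_a+f_a)\,\Pi_a , \tag{6}
$$

where $f_a$ is the exchange-correlation kernel. Neither a partition nor a distance $R$ enters Eqs. (4)–(6).

We now examine separated systems, in the setting of Refs. [2,9]. Fragments $X=A,B,\ldots$ have frozen, bounded densities $n_X$, confined to bounded regions at least a distance $d$ apart. The response $\Pi_{KS}$ is the direct sum of their KS responses. We call the kernel *local* if it is the direct sum of the kernels of the isolated fragments. It may depend on frequency.

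To compare different connections, we allow any path of pair interactions $w_s$ ending at $U$, with a local kernel $f_s$. We require $w_s(r)$ to be smooth in $s$ and $r$ for $r\neq0$, and to converge there to $U$ locally with all spatial derivatives. We also require $\dot w_s$ to be a bounded operator on the fragments.

Let $V_s$ be the part of $w_s$ that connects different fragments. Let $\bar\Pi_s$ be the direct sum of the isolated responses. We take it to be continuously differentiable in $s$, and to converge in norm at the end of the path to the response for the full Coulomb interaction. Equation (6) implies

$$
\Pi=\bar\Pi-\bar\Pi V\Pi,\qquad 
\dot{\bar\Pi}=-\bar\Pi\,(\dot w-\dot V+\dot f)\,\bar\Pi . \tag{7}
$$

Define

$$
S=\bar\Pi^{1/2},\qquad Y=SVS,\qquad Q=S\dot fS,\qquad \gamma(s)=\sup_u\|Q\|.
$$

Our assumptions are that $\gamma$ is integrable along the path and that, uniformly in $s$ and $u$,

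$$
\langle\phi,\bar\Pi\phi\rangle\le\frac{\int n|\nabla\phi|^2}{u^2+\Delta^2},\qquad
\langle\phi,\bar\Pi\phi\rangle\le K\!\int n|\phi|^2,\qquad 1+Y\ge\eta, \tag{8}
$$

for constants $\Delta,K>0$ and $0<\eta\le1$.

These are stability conditions. The first follows from the $f$-sum rule if all excitation energies are at least $\Delta$. In particular, a potential that is constant on each fragment induces no density. The second holds whenever $\bar\Pi$ is at most a fixed multiple of $\Pi_{KS}(0)$, because $\Pi_{KS}(0)\le2n/\epsilon_g$ for a KS gap $\epsilon_g$. The third excludes a polarization catastrophe. It is automatic at large separation, by the following estimate.

For a smooth kernel $v(r,r')$ connecting $X$ and $X'$, the Hilbert-Schmidt norm satisfies

$$
\|S_XvS_{X'}\|_2^2\le\frac1{(u^2+\Delta^2)^2}\int dr\,dr'\,n_X(r)\,n_{X'}(r')\,|\nabla\nabla'v|^2 . \tag{9}
$$

To see this, take an orthonormal basis $e_l$ and put $\phi_l=vS_{X'}e_l$. By (8), the left side is at most $(u^2+\Delta^2)^{-1}\int n_X\sum_l|\nabla\phi_l|^2$. Since $\sum_l|\partial_i\phi_l(r)|^2=\|S_{X'}\partial_iv(r,\cdot)\|^2$, a second use of (8) gives (9).

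The VdW energy is $E_{pol}$ minus its values for the isolated fragments:

$$
E_{VdW}=\frac1{2\pi}\int ds\int_0^\infty du\;{\rm Tr}\,[\dot w(\Pi-\bar\Pi)].
$$

We compare it with

$$
{\cal E}(s)=\frac1{2\pi}\int_0^\infty du\;{\rm Tr}\ln(1+Y),\qquad E_{CP}={\cal E}({\rm end}). \tag{10}
$$

The energy $E_{CP}$ is built from the fully interacting responses of the isolated fragments. Its term of second order in $V$ is the generalized Casimir-Polder energy [13], which contains Eq. (1) and all higher multipoles. The later terms form the many-body ring series, beginning with the Axilrod-Teller-Muto energy.

The operator $V$ has a smooth kernel on a bounded set, so it is of trace class. We may therefore differentiate ${\rm Tr}\ln(1+Y)=\ln\det(1+\bar\Pi V)$. Using (7) and ${\rm Tr}\,\dot V\bar\Pi=0$,

$$
\begin{aligned}
\partial_s{\rm Tr}\ln(1+Y)&={\rm Tr}\,[\dot V\Pi]-{\rm Tr}\,[(\dot w-\dot V+\dot f)\bar\Pi V\Pi]\\
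&={\rm Tr}\,[(\dot w+\dot f)(\Pi-\bar\Pi)].
\end{aligned}
$$

Also $\Pi-\bar\Pi=S[-Y+Y^2(1+Y)^{-1}]S$. Finally ${\rm Tr}\,QY=0$, because $Q$ is block diagonal and $Y$ has no diagonal blocks. Integration gives the identity

$$
E_{VdW}=E_{CP}-{\cal E}({\rm start})-\frac1{2\pi}\int ds\int_0^\infty du\;{\rm Tr}\Big[Q\,\frac{Y^2}{1+Y}\Big]. \tag{11}
$$

Every nonvanishing trace here contains at least two inter-fragment factors, so (9) justifies the interchange of integrations. The limit at the end of the path follows by dominated convergence, since $|{\rm Tr}\ln(1+Y)|\le\|Y\|_2^2/2\eta$. For the linear path, and to second order in $V$, Eq. (11) reduces to Eq. (12) of Ref. [9].

The last term of (11) arises only where the kernel is still changing *and* the fragments are already coupled. On the path (2) we have $V_a=0$ for $a\le d$. Hence, if $d\ge a_0$, then ${\cal E}({\rm start})=0$ and the integral begins at $a=d$. By (3) and (9),

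$$
\|Y\|_2^2\le\frac{c^2J}{(u^2+\Delta^2)^2},\qquad
J=\sum_{X\ne X'}\int dr\,dr'\,\frac{n_X(r)\,n_{X'}(r')}{|r-r'|^6}.
$$

The trace in (11) is at most $\gamma\|Y\|_2^2/\eta$ in magnitude, and $\int_0^\infty(u^2+\Delta^2)^{-2}du=\pi/4\Delta^3$. This proves our main result. *For any number of fragments of any shape, with $d\ge a_0$, and for any local kernel satisfying the assumptions above,*

$$
\boxed{\;|E_{VdW}-E_{CP}|\le\frac{c^2J}{8\eta\Delta^3}\,\Gamma(d),\qquad
\Gamma(d)=\int_d^\infty\gamma(a)\,da\;\xrightarrow[d\to\infty]{}\;0.\;} \tag{12}
$$

We note three consequences.

1\. For two fixed fragments $J=O(R^{-6})$, so the functional (5) has exactly the Casimir-Polder $C_6$, whatever the choice of $a_0$ and $\sigma$. For large insulating bodies, $J$ has the same power law as the VdW energy itself. This is $d^{-3}$ for an atom near a thick slab and $d^{-2}$ per unit area for two thick slabs. The discrepancy is again of higher order, provided $\Delta$, $\eta$ and $\Gamma$ can be chosen independently of the size of the bodies.

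2\. The leading many-body coefficients are also reproduced. Take $m$ fixed fragments with all distances proportional to $R$. Their non-additive $m$-body energy is the alternating sum of the energies of all subsets, and is $O(R^{-3m})$. In (11) insert

$$
\frac{Y^2}{1+Y}=\sum_{l=2}^{m-1}(-Y)^l+\frac{(-Y)^m}{1+Y}.
$$

Each term of ${\rm Tr}\,QY^l$ involves at most $l<m$ fragments and cancels in the alternating sum. The remaining trace is at most $\gamma\|Y\|_2^m/\eta$. Thus the $m$-body parts of $E_{VdW}$ and $E_{CP}$ differ by $O(\Gamma(d)R^{-3m})$.

3\. If $Q=0$ for $a\ge d$, then $E_{VdW}=E_{CP}$ *identically*, to all multipole and many-body orders. This holds for any model kernel that reaches its Coulomb value at a finite range not exceeding $d$.

It also holds for the exact kernels of the isolated fragments when $d\ge2D$, with $D$ the largest fragment diameter. For $a\ge2D$ the interaction within a fragment differs from $U$ only by a constant. Then $\bar\Pi$ is independent of $a$, and (7) gives $Q=0$. The exact second-order dispersion energy, including $C_6$, $C_8$ and $C_{10}$, is therefore obtained with no inter-fragment contribution to the kernel.

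For a practical kernel we turn to the ALDA. Let $k=(3\pi^2n)^{1/3}$, and let $j_0,j_1$ be the spherical Bessel functions. The uniform gas has density matrix $g=3nj_1(kr)/kr$ and exchange energy per volume $e_x=-\frac14\int g^2U_a\,d^3r$. From $\partial_ng=j_0(kr)$ and $g\,\partial_n^2g=-j_1^2(kr)$ we find

$$
\partial_n^2e_x=-\frac12\int(j_0^2-j_1^2)\,U_a\,d^3r=\frac1{4k^2}\int U_a\nabla^2j_0^2\,d^3r .
$$

Integrating by parts and using Poisson's equation for $U_a$ gives

$$
f_a(r,r')=f_{LDA}(n)\Big[1-\int d\xi\,\sigma(\xi)\,j_0^2(ka\xi)\Big]\delta(r-r'), \tag{13}
$$

with $f_{LDA}=f_x=-\pi/k^2$. This is the exact exchange-only ALDA kernel for $U_a$. Correlation can be included by taking for $f_{LDA}$ the full Coulomb ALDA kernel. Equation (13) is then an interpolation whose end point is the kernel of KMM.

Let $\mu$ be the maximum of $|f_{LDA}/f_x|$ over the densities present. It is finite for the parametrization used in Ref. [2]. We have $nf_x=-k/3\pi$ and

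$$
|y^2j_0(y)j_1(y)|=\Big|\frac{\sin^2y}{y}-\sin y\cos y\Big|\le\frac32 .
$$

Differentiating (13) therefore gives $|n\dot f_a|\le(\mu/\pi a^2)\int d\xi\,\sigma/\xi\le2\mu/\pi a^2$, even in the low-density tails. By (8), $\gamma\le K\sup|n\dot f_a|$, and so

$$
\Gamma(d)\le\frac{2K\mu}{\pi d}. \tag{14}
$$

This verifies the integrability assumed in (12).

As an illustration we consider two spherical atoms, and ask which other paths would serve. Suppose that $|\nabla\nabla w_s|\le c/r^3$, and that $w_s$ has a Coulomb tail of strength $\tau(s)$:

$$
r^3\,\big|\nabla\nabla\,[w_s-\tau(s)/r]\big|\to0\quad(r\to\infty),\qquad\tau({\rm start})=0 .
$$

Measure the coordinates $x_i$ from the respective nuclei, which lie on the $z$ axis. Apply (9) to the difference between $V$ and its dipole-dipole part. It shows that, in Hilbert-Schmidt norm,

$$
R^3Y_{AB}\to\tau\sum_i\nu_i\,|S_Ax_i\rangle\langle S_Bx_i|,\qquad\nu=(1,1,-2).
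$$

For each atom put $\alpha=\langle z,\bar\Pi z\rangle>0$ and $\beta=\langle\bar\Pi z,\dot f\,\bar\Pi z\rangle$, both functions of $s$ and $u$. Spherical symmetry gives

$$
R^6\,{\rm Tr}\,Y^2\to12\tau^2\alpha_A\alpha_B,\qquad
R^6\,{\rm Tr}\,QY^2\to6\tau^2(\beta_A\alpha_B+\alpha_A\beta_B).
$$

After multiplication by $R^6$, the integrand of (11) is dominated by a multiple of $\gamma(s)(u^2+\Delta^2)^{-2}$. Hence

$$
-\lim_{R\to\infty}R^6E_{VdW}=C_6+\frac3\pi\int ds\,\tau(s)^2\int_0^\infty du\,(\beta_A\alpha_B+\alpha_A\beta_B), \tag{15}
$$

with $C_6$ given by (1). If $\dot f$ is a definite operator, then $\beta_A$ and $\beta_B$ are nonzero and share its sign. We obtain a sharp alternative. *If $\tau(s)=0$ for almost all $s$, every admissible local kernel reproduces Eq. (1). Otherwise, every such kernel that varies strictly monotonically along the path violates it.*

The KMM path at fixed $\kappa$ has $\tau=\lambda$. The Yukawa interaction is Eq. (2) with $\sigma=\xi e^{-\xi}$ on $(0,\infty)$ and $a=1/\kappa$, and the derivation of (13) applies to it unchanged. Exchange is linear in the interaction, so in the exchange-only ALDA

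$$
\partial_\lambda f=-\frac{\pi\kappa^2}{4k^4}\ln\Big(1+\frac{4k^2}{\kappa^2}\Big)\delta(r-r')<0 .
$$

With this kernel, the KMM functional falls strictly short of Eq. (1) *for every fixed $\kappa>0$*.

Equation (15) also shows the smallest change that repairs it. One keeps the KMM short-range reference system, dispenses with $\lambda$, and integrates over the screening constant from $\kappa$ down to zero. On this path $\tau=0$, and (14) still holds because $\int d\xi\,\sigma/\xi=1$. On either range-ordered path, the formula from which KMM obtained $1.45$ for helium is the large-distance limit of a single, $R$-independent functional. For the calcium example of Ref. [9], the limit is the Casimir-Polder value $2420$.

We next turn to the time domain, where Eq. (6) is solved by propagating the KS orbitals after a weak impulse [2,14]. With $P(t)=-\chi(t)$ one has $\Pi(u)=\int_0^\infty e^{-ut}P(t)\,dt$, so the frequency integral in (5) becomes $\int_0^\infty P(t)\,dt/t$.

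This integral cannot simply be cut off at a time $T$. Take two identical oscillators whose squared frequencies split into $\omega^2\pm v$ as their coupling is switched on. With $\psi(x)={\rm Si}(T\sqrt x)/\sqrt x$, the truncated energy is

$$
\frac1{2\pi}\int_0^vdv'\,[\psi(\omega^2+v')-\psi(\omega^2-v')]
=-\frac{v^2}{4\pi\omega^3}\,[{\rm Si}(\omega T)-\sin\omega T]+O(v^4).
$$

The resulting $C_6$ has no limit as $T\to\infty$. For isolated atoms KMM dealt with the long-time oscillations by a three-parameter extrapolation of $\alpha(u)$.

No extrapolation is needed if a lower bound $\Delta$ on the excitation energies is known. Put $b=\sqrt{u^2+\Delta^2}$ and define

$$
\Pi^T(u)=\int_0^Tdt'\,\frac{\cosh b(T-t')}{\cosh bT}\int_0^{t'}dt\;I_0\big(\Delta\sqrt{t'^2-t^2}\big)\,\frac{dP}{dt}, \tag{16}
$$

where $I_0$ is the modified Bessel function. Consider a single mode $P=\sin(\omega t)/\omega$, and let $p=\sqrt{\omega^2-\Delta^2}$. We use the standard integral [15]

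$$
\frac{\sin\omega t}{\omega}=\int_0^tdt'\,J_0\big(\Delta\sqrt{t^2-t'^2}\big)\cos pt' . \tag{17}
$$

Its continuation $\Delta\to i\Delta$, with $\omega$ and $p$ interchanged, shows that the inner integral of (16) equals $\sin(pt')/p$. The outer integral is then elementary:

$$
\Pi^T(u)=\frac1{\omega^2+u^2}\Big[1-\frac{\cos pT}{\cosh bT}\Big]. \tag{18}
$$

The bracket is an equal-ripple approximation of the classical Chebyshev-Bernstein type [16]. Since $p$ is real and oscillator strengths are positive, summation over the spectrum gives

$$
\big|\langle\phi,(\Pi^T-\Pi)\phi\rangle\big|\le\frac{\langle\phi,\Pi\phi\rangle}{\cosh\big(T\sqrt{u^2+\Delta^2}\big)}. \tag{19}
$$

*No procedure, linear or not, that uses only $\Delta$ and the signal on $[0,T]$ can guarantee a smaller relative error for all such spectra.*

To prove this, take $\delta>0$ and define, for all integers $j$,

$$
p_j=\frac{j\pi}{T+\delta},\qquad\omega_j^2=p_j^2+\Delta^2,\qquad
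q_j=\Big[\frac{\sin(\delta p_j/2)}{\delta p_j/2}\Big]^2,\quad q_0=1 .
$$

The even $j$ and the odd $j$ define two spectra, with frequencies $\omega_j\ge\Delta$ and summable strengths $q_j$. The series $\sum_j(-1)^jq_j\cos p_jt$ is the Fourier series of triangular pulses of half-width $\delta$, centered at the odd multiples of $T+\delta$. It therefore vanishes on $[0,T]$. By (17), the two spectra have identical signals there.

As $\delta\to0$, their responses $\sum q_j/(p_j^2+b^2)$ tend by dominated convergence to

$$
\Pi_+=\frac T{2b}\coth\frac{bT}2,\qquad\Pi_-=\frac T{2b}\tanh\frac{bT}2 .
$$

A single estimate within relative error $\varepsilon$ of both requires $\varepsilon\ge(\Pi_+-\Pi_-)/(\Pi_++\Pi_-)=1/\cosh bT$, as claimed.

A seamless calculation demands more than (19), because the VdW energy is a small difference of large numbers. Let $E^T_{VdW}$ be obtained by using (16) in (5), both for a pair of fixed fragments and for each alone. Take a frequency-independent kernel and a finite orbital basis. Let $\Delta$ lie below all excitation energies of the pair and of the fragments along the path. Equation (6) then has the form [17]

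$$
\Pi=Z^\dagger(M+u^2)^{-1}Z,\qquad M=\bar M+W,\qquad W=ZVZ^\dagger .
$$

Here $Z$ maps potentials to KS transitions and is independent of $a$, while $\bar M$ is the matrix of squared excitation energies of the isolated fragments. Put $G=M-\Delta^2\ge0$ and $\bar G=\bar M-\Delta^2\ge0$. By (18),

$$
\Pi^T-\Pi=-\frac{Z^\dagger h(G)Z}{\cosh bT},\qquad h(G)=\frac{\cos(T\sqrt G)}{G+b^2}.
$$

Let $d\ge\max(a_0,2D)$. For $a\le d$ we have $W=0$. For $a>d$, $\dot U_a$ is constant within each fragment, so $Z\dot U_aZ^\dagger=\dot W$. Thus

$$
E^T_{VdW}-E_{VdW}=-\frac1{2\pi}\int_d^\infty da\int_0^\infty du\,\frac{{\rm Tr}\,\{\dot W[h(G)-h(\bar G)]\}}{\cosh bT}.
$$

Duhamel's formula reads

$$
\cos(T\sqrt G)-\cos(T\sqrt{\bar G})=-\int_0^Tdt\,\frac{\sin[(T-t)\sqrt{\bar G}]}{\sqrt{\bar G}}\,W\cos(t\sqrt G).
$$

The Hilbert-Schmidt norm of this difference is at most $T^2\|W\|_2/2$. Together with the resolvent identity, this gives

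$$
\|h(G)-h(\bar G)\|_2\le b^{-4}\,(1+b^2T^2/2)\,\|W\|_2 .
$$

The limit $u\to\infty$ of (8) shows that $\|Z\phi\|^2\le\int n|\nabla\phi|^2$. The argument for (9), combined with (3), then yields $\|W\|_2=O(R^{-3})$ and $\|\dot W\|_2=O(a^{-4})$. Since $(1+x^2/2)/\cosh x$ decreases for $x>0$, we conclude that

$$
|E^T_{VdW}-E_{VdW}|\le\frac C{R^6}\;\frac{1+\Delta^2T^2/2}{\cosh\Delta T}, \tag{20}
$$

with $C$ independent of $R$ and $T$. The propagation time needed for a given relative accuracy therefore does not grow with the separation.

For helium, KMM propagated to $T=15$. The lowest dipole excitation lies near $0.78$. If $\Delta=0.75$ is taken as a lower bound for the computed spectrum, Eq. (19) limits the relative truncation error of $\alpha(u)$ to $1/\cosh(11.25)<3\times10^{-5}$ at every $u$, including $u=0$. The corresponding error in $C_6$ is below $6\times10^{-5}$.

These results have definite limits. Like Refs. [2,9], the asymptotic analysis neglects overlap, and the gap assumption excludes metals. For the kernel (13) we have proved agreement of the leading coefficients, while agreement to all orders was proved under the condition stated in item 3. Consistency makes $C_6$ exactly as good as the fragment polarizabilities, which remain sensitive to the KS potential [2]. We report no numerical calculations, and the accuracy of Eqs. (4)–(6) near the binding minimum remains to be tested.

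---

[1] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); W. Kohn and L. J. Sham, Phys. Rev. **140**, A1133 (1965).

[2] W. Kohn, Y. Meir and D. E. Makarov, Phys. Rev. Lett. **80**, 4153 (1998); cond-mat/9707328.

[3] D. C. Langreth and J. P. Perdew, Solid State Commun. **17**, 1425 (1975); O. Gunnarsson and B. I. Lundqvist, Phys. Rev. B **13**, 4274 (1976).

[4] A. J. Misquitta, B. Jeziorski and K. Szalewicz, Phys. Rev. Lett. **91**, 033201 (2003); R. Kevorkyants, H. Eshuis and M. Pavanello, J. Chem. Phys. **141**, 044127 (2014).

[5] M. Dion, H. Rydberg, E. Schröder, D. C. Langreth and B. I. Lundqvist, Phys. Rev. Lett. **92**, 246401 (2004); A. Tkatchenko, R. A. DiStasio, R. Car and M. Scheffler, Phys. Rev. Lett. **108**, 236402 (2012).

[6] J. Toulouse, I. C. Gerber, G. Jansen, A. Savin and J. G. Ángyán, Phys. Rev. Lett. **102**, 096404 (2009).

[7] J. F. Dobson, in *Topics in Condensed Matter Physics*, edited by M. P. Das (Nova, 1994); cond-mat/0311371.

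[8] A. Szabo and N. S. Ostlund, J. Chem. Phys. **67**, 4351 (1977).

[9] T. Gould, J. Toulouse, J. G. Ángyán and J. F. Dobson, J. Chem. Theory Comput. **13**, 5829 (2017); arXiv:1711.08727.

[10] J. F. Dobson, T. Gould and S. Lebègue, Theor. Chem. Acc. **137**, 167 (2018).

[11] W. Yang, J. Chem. Phys. **109**, 10107 (1998).

[12] A. Parola and L. Reatto, Phys. Rev. Lett. **53**, 2417 (1984).

[13] E. Zaremba and W. Kohn, Phys. Rev. B **13**, 2270 (1976).

[14] M. A. L. Marques, A. Castro, G. Malloci, G. Mulas and S. Botti, J. Chem. Phys. **127**, 014107 (2007).

[15] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Sec. 6.677.

[16] N. I. Achieser, *Theory of Approximation* (Ungar, 1956).

[17] M. E. Casida, in *Recent Advances in Density Functional Methods*, Part I, edited by D. P. Chong (World Scientific, 1995).
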